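\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SC}{\ensuremath{\mathrm{SC}_{\mathrm{FO(ID)}}}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}

\title{A Short Proof of Cut-Elimination\\ for Non-Monotone Inductive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Background:}
Van den Eede and Denecker gave a sequent calculus \SC{} for first-order logic with non-monotone inductive definitions. On their canonical sequents, it is complete for Henkin models without cuts if the definitions are positive, and with only elementary cuts if they are stratified. Together with soundness, this gives their cut-elimination and cut-restriction theorems.

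\noindent\textbf{Objectives:}
We give a short, self-contained proof of these theorems.

\noindent\textbf{Methods:}
We saturate an unprovable sequent under the inference rules and distinguish two cases. If a defined atom reaches the left side, the induction rule simulates cut, and the term model is a Henkin model. If none does, the defined atoms on the right side form an unfounded set, so every stable model makes them false.

\noindent\textbf{Results:}
The argument needs no transformation of proofs and no rewriting of definitions. It also proves more. Cuts can be removed entirely for stratified and for total definitions, elementary cuts suffice without stratification, and rule bodies may be arbitrary first-order formulas.

\noindent\textbf{Conclusions:}
Cut-elimination for \SC{} follows from the classical construction of a term model and two brief observations about the rules for defined atoms.
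\end{abstract}

\section{Introduction}

\subsection{Non-Monotone Inductive Definitions}

The rules of an inductive definition may have negative conditions. Given a graph with a node $s$, consider the following rules:
\begin{itemize}
\item The node $s$ is reachable, and so is the endpoint of an edge that leaves a reachable node.
\item A node is unreachable if it is not reachable.
\end{itemize}
This definition is \emph{stratified}, since the first notion can be completed before the second is begun. The definition ``$0$ is even, and $n+1$ is even if $n$ is not'' is not stratified. The logic FO(ID) \cite{DT08} admits definitions of both kinds as formulas.

\subsection{Cut-Elimination for Non-Monotone Inductive Definitions}

Van den Eede and Denecker \cite{VD26} study a sequent calculus \SC{} for FO(ID). Their development culminates in the following theorem, whose terms we recall in Sections~\ref{sec:foid} and~\ref{sec:calculus}.

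\begin{theorem}[{\cite[Section 8]{VD26}}]\label{thm:source}
Let $S$ be a canonical sequent with stratified definitions. If $S$ is provable, or valid under the Henkin semantics, then it has a proof in which every cut is elementary. If the definitions are positive, then it has a cut-free proof.
\end{theorem}

Our proof starts, as usual, by extending a sequent without such a proof to a pair $(L,R)$ of sets of formulas that is saturated under the rules. We then ask whether $L$ contains a defined atom.

If it does, the induction rule applies with the hypothesis $\chi\Rightarrow\chi$, for any formula $\chi$. This has the effect of a cut on $\chi$. Every formula therefore lies in $L$ or in $R$, and the ordinary completeness argument gives a countermodel.

If it does not, the pair $(L,R)$ only requires certain defined atoms to be false. The right rule for defined atoms ensures that these atoms form an unfounded set. Any stable model of the definitions then gives a countermodel.

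\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:source} known to us is the one in \cite{VD26}. For positive definitions it follows Brotherston and Simpson's proof for the calculus LKID \cite{BS11}. It builds a countermodel from least fixpoints, shows by nested inductions that the true defined atoms have cut-free proofs, and then shows that the result is a Henkin model. For stratified definitions, it splits each definition into strata and replaces negative literals by new predicates. Three inductions on cut-free proofs then translate back to the original language. We keep the saturation and the term model, and dispense with the provability argument, the splitting and the translation.

The ingredients of our proof have precedents. Saturated sets and their term models go back to Hintikka (see \cite{Smu68}), and our Lemma~\ref{lem:saturation} is a uniform version of the schedule construction in \cite{BS11,VD26}. Benzm\"uller, Brown and Kohlhase \cite{BBK09} showed that induction axioms, among others, simulate cut in higher-order logic. Lemma~\ref{lem:simulation} is that observation for the induction rule of \SC. Unfounded sets are due to Van Gelder, Ross and Schlipf \cite{VRS91}, and it is well known that stable models avoid them \cite{SZ90,LRS97}. What we add is the case distinction that brings these facts together.

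Van den Eede \cite{V26} has since proved results similar to Theorem~\ref{thm:source} for an infinitary calculus, and raises there the possibility of cut-elimination for stratified and total definitions. Our argument depends on the induction rule and makes no claim about that calculus.

\subsection{Contributions}

This paper contains:
\begin{itemize}
\item a proof of Theorem~\ref{thm:source} whose only outside tool is the existence of least fixpoints of monotone operators;
\item two strengthenings from the same proof, both for arbitrary rule bodies, which answer questions at the end of \cite[Section 8]{VD26}:
\begin{itemize}
\item stratified and total definitions need no cuts at all;
\item elementary cuts suffice without stratification;
\end{itemize}
\item short proofs of the soundness, completeness and correspondence theorems of \cite{VD26}.
\end{itemize}
No result of \cite{VD26} is assumed.

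\subsection{Overview}

Sections~\ref{sec:foid} and~\ref{sec:calculus} recall the logic and the calculus, and Section~\ref{sec:soundness} proves soundness. Section~\ref{sec:completeness} constructs saturated pairs and proves completeness. Section~\ref{sec:cut} proves the main theorem, and Section~\ref{sec:conclusion} concludes. The correspondence theorem, which we do not need, is derived in the appendix.

\section{FO(ID)}\label{sec:foid}

The notions in this section are those of \cite{VD26}, written in terms of sets of atoms.

\subsection{Syntax}

First-order (FO) formulas are built from the atoms $P(\bar t)$, $t=s$, $\top$ and $\bot$ with $\neg,\wedge,\vee,\Rightarrow,\Leftrightarrow,\forall,\exists$. Variables and constants are both called \emph{object symbols}. We identify expressions that differ only in the names of bound variables. Substitution is simultaneous and avoids capture. An occurrence is \emph{positive} or \emph{negative} according as it lies under an even or an odd number of negations, once $\Rightarrow$ and $\Leftrightarrow$ are written out.

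\begin{definition}
A \emph{definition} $\Phi$ is a finite set of \emph{rules} $\forall\bar x: P(\bar t)\leftarrow\varphi$, where the \emph{body} $\varphi$ is an FO-formula. The predicates $P$ in the heads are the \emph{defined predicates}, and they form the set $\df(\Phi)$. The other non-logical symbols of $\Phi$ are its \emph{parameters}.

We call $\Phi$ \emph{positive} if its bodies are built from atoms with $\wedge$ and $\vee$. We call it \emph{stratified} if its defined predicates can be given levels in $\mathbb N$ so that every defined predicate in the body of a rule for $P$ has level at most that of $P$, and strictly smaller level if it occurs negatively.
\end{definition}

FO(ID)-formulas are built from atoms and definitions with the connectives and quantifiers.

\subsection{Semantics}

Fix a definition $\Phi$ and a \emph{context}, that is, a structure interpreting its parameters. A \emph{domain atom} is an expression $P(\bar a)$ with $P\in\df(\Phi)$ and $\bar a$ a tuple from the domain. Let $X$ and $Y$ be sets of domain atoms. We write $C(X,Y)$ for the set of heads of those rule instances whose bodies are true when positive occurrences of defined predicates are read in $X$ and negative ones in $Y$. Thus
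\[
C(X,Y)\subseteq C(X',Y')\qquad\text{whenever } X\subseteq X' \text{ and } Y\supseteq Y'.
\]
Let $\ST(Y)$ be the least $X$ with $C(X,Y)\subseteq X$. It is reached by iterating $C(\cdot,Y)$ transfinitely from $\emptyset$.

A structure $\I$ that interprets all symbols of $\Phi$ determines a context and a set $\I_\Phi$ of true domain atoms. The three semantics below treat connectives and quantifiers classically. They differ only in what it means for $\I$ to satisfy $\Phi$.

\paragraph{Stable semantics.}
A set $M$ is a \emph{stable model} if $M=\ST(M)$. The structure $\I$ satisfies $\Phi$ if $\I_\Phi$ is a stable model in the context given by $\I$.

\paragraph{Henkin semantics.}
A \emph{Henkin class} for $\I$ is a family $\HH$ of relations on the domain that contains equality and the relations of $\I$. It must be closed under complement, intersection, universal quantification of an argument, substitution of terms for arguments, and fixing an argument to a domain element. By induction on formulas, $\HH$ contains every relation that is FO-definable in $\I$, where definable always means that domain elements may be mentioned. The definable relations themselves form a Henkin class.

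A set of domain atoms is an \emph{$\HH$-point} if the relations it assigns to the defined predicates lie in $\HH$. The pair $(\I,\HH)$ satisfies $\Phi$ if, for $M=\I_\Phi$,
\begin{equation}\label{eq:henkin}
C(M,M)\subseteq M,\qquad\text{and}\qquad M\subseteq X\ \text{ for every $\HH$-point $X$ with } C(X,M)\subseteq X.
\end{equation}
This is the least pre-fixed $\HH$-point condition of \cite{VD26}. When $\HH$ consists of all relations, it gives the stable semantics.

\paragraph{Well-founded semantics.}
A three-valued interpretation is a pair $T\subseteq N$, consisting of the true and the non-false domain atoms. Under Kleene's evaluation, some body for an atom $A$ is true iff $A\in C(T,N)$, and all bodies for $A$ are false iff $A\notin C(N,T)$.

A \emph{well-founded induction} starts with every atom unknown and takes limits at limit stages. Each step either adds unknown atoms of $C(T,N)$ to $T$, or shrinks $N$ to some $N'\supseteq T$ such that no removed atom lies in $C(N',T)$. All inductions that cannot be continued end in the same pair, the \emph{well-founded model} \cite{DV07}. The structure $\I$ satisfies $\Phi$ if this pair is $(\I_\Phi,\I_\Phi)$. We call $\Phi$ \emph{total} if its well-founded model is two-valued in every context.

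\medskip
The following facts are standard in logic programming \cite{GL88,VRS91}.

\begin{proposition}\label{prop:stable}
\textup{(a)} A stratified definition has a stable model in every context.
\textup{(b)} If the well-founded model is $(M,M)$, then $M$ is a stable model. Hence a total definition has a stable model in every context.
\end{proposition}

\begin{proof}
(a) The atoms of level $\le k$ in $C(X,Y)$ depend only on the atoms of level $\le k$ in $X$ and those of level $<k$ in $Y$. So the atoms of level $\le k$ in $\ST(Y)$ depend only on those of level $<k$ in $Y$. Put $Y_0=\emptyset$ and $Y_{m+1}=\ST(Y_m)$. By induction, $Y_m$ and $Y_{m+1}$ agree below level $m$. Once $m$ exceeds all levels, $Y_m$ is stable.

(b) Every stage of the well-founded induction satisfies $T\subseteq M\subseteq N$. An atom outside $M$ was removed at some step, so it lies outside $C(N',T)\supseteq C(M,M)$. Hence $C(M,M)\subseteq M$. Now let $C(X,M)\subseteq X$. Then $T\subseteq X$ at every stage, by induction, because $T\subseteq X$ implies $C(T,N)\subseteq C(X,M)\subseteq X$. Hence $M\subseteq X$.
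\end{proof}

\section{The Sequent Calculus}\label{sec:calculus}

A \emph{sequent} $\Gamma\vdash\Delta$ is a pair of finite sets of FO(ID)-formulas, and a comma denotes union. It is \emph{valid} under a semantics if every model of $\Gamma$ satisfies a member of $\Delta$.

The calculus \SC{} consists of weakening, substitution of a term for an object symbol throughout a sequent, and the rules of Table~\ref{tab:rules}. We call an instance of a line of the table a \emph{pattern}. An inference arises from a pattern by adding the same \emph{side formulas} to the conclusion and to all premises. Since sequents are sets, the side formulas may include the formulas of the conclusion, which then remain present in the premises.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Rule & Conclusion & Premises\\
\hline
(ax) & $\varphi\vdash\varphi$ \ or \ $\bot\vdash$ \ or \ $\vdash\top$ & none\\
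(cut) & $\vdash$ & $\vdash\varphi$ \ and \ $\varphi\vdash$\\
($\neg$L) & $\neg\varphi\vdash$ & $\vdash\varphi$\\
($\neg$R) & $\vdash\neg\varphi$ & $\varphi\vdash$\\
($\wedge$L) & $\varphi\wedge\psi\vdash$ & $\varphi,\psi\vdash$\\
($\wedge$R) & $\vdash\varphi\wedge\psi$ & $\vdash\varphi$ \ and \ $\vdash\psi$\\
($\vee$L) & $\varphi\vee\psi\vdash$ & $\varphi\vdash$ \ and \ $\psi\vdash$\\
($\vee$R) & $\vdash\varphi\vee\psi$ & $\vdash\varphi,\psi$\\
($\Rightarrow$L) & $\varphi\Rightarrow\psi\vdash$ & $\vdash\varphi$ \ and \ $\psi\vdash$\\
($\Rightarrow$R) & $\vdash\varphi\Rightarrow\psi$ & $\varphi\vdash\psi$\\
($\Leftrightarrow$L) & $\varphi\Leftrightarrow\psi\vdash$ & $\vdash\varphi,\psi$ \ and \ $\varphi,\psi\vdash$\\
($\Leftrightarrow$R) & $\vdash\varphi\Leftrightarrow\psi$ & $\varphi\vdash\psi$ \ and \ $\psi\vdash\varphi$\\
($\forall$L) & $\forall x:\varphi\vdash$ & $\varphi[t/x]\vdash$\\
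($\forall$R) & $\vdash\forall x:\varphi$ & $\vdash\varphi[z/x]$\\
($\exists$L) & $\exists x:\varphi\vdash$ & $\varphi[z/x]\vdash$\\
($\exists$R) & $\vdash\exists x:\varphi$ & $\vdash\varphi[t/x]$\\
($=$L) & $t=s,\ \Gamma[t/x,s/y]\vdash\Delta[t/x,s/y]$ & $\Gamma[s/x,t/y]\vdash\Delta[s/x,t/y]$\\
($=$R) & $\vdash t=t$ & none\\
(def R) & $\Phi\vdash P(\bar t[\bar s/\bar x])$ & $\Phi\vdash\varphi[\bar s/\bar x]$\\
(def L) & $\Phi,P(\bar t)\vdash$ & $\Phi,\IH_P(\bar t)\vdash$ \ and all \ $\Phi,\psi[\IH/^{+}\Pi]\vdash\IH_Q(\bar s)$\\
\hline
\end{tabular}
\caption{The rules of \SC{} \cite{VD26}, with side formulas omitted.}\label{tab:rules}
\end{table}

In (def R), $\forall\bar x:P(\bar t)\leftarrow\varphi$ is a rule of $\Phi$. In the \emph{induction rule} (def L), one chooses a set $\Pi\subseteq\df(\Phi)$ containing $P$. For each $Q\in\Pi$ one also chooses an \emph{induction hypothesis} $\IH_Q=\{\bar z\mid\chi_Q\}$, where $\chi_Q$ is any FO-formula, and $\IH_Q(\bar u)$ stands for $\chi_Q[\bar u/\bar z]$. The formula $\psi[\IH/^{+}\Pi]$ results from $\psi$ by replacing each positive occurrence of an atom $Q(\bar u)$ with $Q\in\Pi$ by $\IH_Q(\bar u)$. The first premise is the \emph{major} premise. There is one \emph{minor} premise for each rule $\forall\bar y:Q(\bar s)\leftarrow\psi$ of $\Phi$ with $Q\in\Pi$.

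The \emph{eigenvariables} are $z$ in ($\forall$R) and ($\exists$L), and $\bar y$ in (def L). They must be fresh in the usual sense: not free in the side formulas, in the quantified formula, in $\Phi$ or in the induction hypotheses.

\begin{definition}
A sequent $\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta$ is \emph{regular} if the $\Phi_i$ are definitions and $\Gamma,\Delta$ consist of FO-formulas. We call it \emph{layered} if, moreover, no defined predicate of $\Phi_i$ occurs in $\Phi_j$ for $j<i$. It is \emph{canonical} if it is layered and all bodies are quantifier-free and in negation normal form. A cut is \emph{elementary} if its formula is $\forall\bar y:Q(\bar y)\vee\neg Q(\bar y)$, where $Q$ occurs negatively in a body of some $\Phi_i$.
\end{definition}

\section{Soundness}\label{sec:soundness}

\begin{lemma}\label{lem:principles}
Let $(\I,\HH)$ satisfy $\Phi$.
\begin{enumerate}
\item[\textup{(a)}] $\I\models\forall\bar x:\varphi\Rightarrow P(\bar t)$ for every rule $\forall\bar x:P(\bar t)\leftarrow\varphi$ of $\Phi$.
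\item[\textup{(b)}] Let $P$, $\Pi$ and the $\IH_Q$ be as in \textup{(def L)}. If $\I\models\forall\bar y:\psi[\IH/^{+}\Pi]\Rightarrow\IH_Q(\bar s)$ for every rule $\forall\bar y:Q(\bar s)\leftarrow\psi$ of $\Phi$ with $Q\in\Pi$, then $\I\models\forall\bar x:P(\bar x)\Rightarrow\IH_P(\bar x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\I_\Phi$. Part (a) says that $C(M,M)\subseteq M$. For (b), obtain $Y$ from $M$ by reinterpreting each $Q\in\Pi$ by $\IH_Q$, and consider the $\HH$-point $X=M\cap Y$. We have $C(X,M)\subseteq C(M,M)\subseteq M$. An atom of $C(X,M)$ with predicate in $\Pi$ lies in $C(Y,M)$, hence in $Y$ by assumption. Any other atom of $C(X,M)$ lies in $Y$ because it lies in $M$. So $C(X,M)\subseteq X$, and \eqref{eq:henkin} gives $M\subseteq X\subseteq Y$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:soundness}
Every provable sequent is valid under the well-founded, the stable and the Henkin semantics.
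\end{theorem}

\begin{proof}
We check that each rule preserves validity. Symbols that occur only in the premises can be interpreted by empty relations and constant functions. A Henkin class remains one after such an expansion, and after changing the values of object symbols. The rules other than (def R) and (def L) are therefore sound for the usual reasons.

By Proposition~\ref{prop:stable}(b), a model of $\Phi$ under any of the three semantics is a Henkin model, so Lemma~\ref{lem:principles} applies to it. Part (a) gives (def R). For (def L), suppose that the premises are valid and that some model refutes the conclusion. As the eigenvariables are fresh, the minor premises give the assumption of part (b). So $\IH_P(\bar t)$ holds, and the model refutes the major premise, a contradiction.
\end{proof}

\section{Completeness}\label{sec:completeness}

Fix a regular sequent $S=(\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta)$. Let $\Sigma$ consist of the symbols of $S$ and countably many new object symbols. From now on, terms and formulas are first-order and over $\Sigma$. Fix also a set $K$ of formulas. A \emph{$K$-proof} is a proof whose cut formulas all lie in $K$.

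\subsection{Saturated Pairs}

We consider the patterns built from such formulas and from $\Phi_1,\dots,\Phi_n$, allowing (cut) only on members of $K$. There are countably many, and we leave their eigenvariables unspecified.

\begin{definition}
A pair $(L,R)$ of sets of formulas \emph{contains} a sequent if, apart from definitions, the left side is included in $L$ and the right side in $R$. The pair is \emph{saturated} if, whenever it contains the conclusion of a pattern, it contains one of the premises for some choice of eigenvariables.
\end{definition}

In particular, a saturated pair contains no conclusion of (ax) or ($=$R), so $L\cap R=\emptyset$.

\begin{lemma}[Saturation]\label{lem:saturation}
If $S$ has no $K$-proof, then some saturated pair contains $S$.
\end{lemma}

\begin{proof}
List the patterns so that each occurs infinitely often. We build an increasing sequence of sequents $S_0=S,S_1,\dots$, none of which has a $K$-proof. If the conclusion of the $m$-th pattern is not included in $S_m$, put $S_{m+1}=S_m$. Otherwise, choose fresh eigenvariables and use all of $S_m$ as side formulas. This gives an inference with conclusion $S_m$, so one of its premises has no $K$-proof. Let $S_{m+1}$ be that premise.

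Let $L$ and $R$ collect the formulas on the left and on the right of the $S_m$. A conclusion contained in $(L,R)$ is included in all $S_m$ from some point on, and its pattern is listed after that point. So $(L,R)$ is saturated.
\end{proof}

Fix a saturated pair $(L,R)$. For terms $t$ and $s$, write $t\approx s$ if
\[
\alpha[t/x]\in R\iff\alpha[s/x]\in R\qquad\text{for all atoms $\alpha$ and object symbols $x$.}
\]
This is an equivalence relation. It is a congruence, since replacing $t$ by $s$ inside a subterm $f(\dots,t,\dots)$ of an atom is a replacement of the same kind. For the same reason, whether $P(\bar t)\in R$ depends only on the classes $[\bar t]$.

\begin{definition}
A \emph{term structure} is a $\Sigma$-structure whose domain is the set of $\approx$-classes and in which every term $t$ denotes $[t]$. It is \emph{compatible} if it makes every atom $P(\bar t)\in L$ true and every atom $P(\bar t)\in R$ false. Let $\U$ be the term structure with
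\[
P^{\U}=\{[\bar t]\mid P(\bar t)\notin R\}\qquad\text{for every predicate }P.
\]
\end{definition}

Since $L\cap R=\emptyset$, the structure $\U$ is compatible.

\begin{lemma}[Truth]\label{lem:truth}
Let $\I$ be a compatible term structure.
\begin{enumerate}
\item[\textup{(a)}] Every formula of $L$ is true in $\I$, and every formula of $R$ is false in $\I$.
\item[\textup{(b)}] For $\Phi$ among $\Phi_1,\dots,\Phi_n$, we have $C(\I_\Phi,\I_\Phi)\subseteq\U_\Phi$ in the context given by $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on the number of connectives and quantifiers.

\textbf{Case}: an atom. Compatibility covers $P(\bar t)$, and (ax) covers $\top$ and $\bot$. If $(t=s)\in L$, then $t\approx s$ by ($=$L). If $(t=s)\in R$, then $t\not\approx s$, since otherwise $(t=t)\in R$, contrary to ($=$R).

\textbf{Case}: a universal formula in $L$ or an existential formula in $R$. By saturation, all its instances lie on the same side. Every domain element is denoted by a term, so the induction hypothesis gives the claim.

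\textbf{Case}: any other formula. The pair contains a premise of the corresponding rule. By the induction hypothesis, $\I$ refutes that premise. In each of these rules, a structure that refutes a premise also refutes the conclusion.

(b) An atom of $C(\I_\Phi,\I_\Phi)$ is the value of a head $P(\bar t[\bar s/\bar x])$ whose body $\varphi[\bar s/\bar x]$ is true in $\I$. By (a), this body is not in $R$. By saturation under (def R), neither is the head.
\end{proof}

\subsection{Henkin Completeness}

\begin{lemma}\label{lem:decided}
Suppose that every formula lies in $L\cup R$. Let $\HH$ be the class of relations definable in $\U$. Then $(\U,\HH)$ satisfies $\Phi_1,\dots,\Phi_n$.
\end{lemma}

\begin{proof}
Let $\Phi$ be one of the $\Phi_i$, and let $M=\U_\Phi$. Lemma~\ref{lem:truth}(b) gives $C(M,M)\subseteq M$.

Let $X$ be an $\HH$-point with $C(X,M)\subseteq X$. As every element is denoted by a term, $X$ is defined by induction hypotheses $\IH_Q$ for $Q\in\Pi=\df(\Phi)$. Take $P([\bar t])\in M$. Then $P(\bar t)\notin R$, so $P(\bar t)\in L$. Hence $(L,R)$ contains a premise of (def L) for these hypotheses.

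If this were a minor premise, Lemma~\ref{lem:truth}(a) would make $\psi[\IH/^{+}\Pi]$ true and $\IH_Q(\bar s)$ false. This would put $Q([\bar s])$ in $C(X,M)\setminus X$, which is empty. So it is the major premise, and $\IH_P(\bar t)$ is true. This says that $P([\bar t])\in X$. Hence $M\subseteq X$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:completeness}
A regular sequent that is valid under the Henkin semantics is provable. If all predicates in its definitions are $0$-ary, validity under the stable semantics suffices.
\end{theorem}

\begin{proof}
Suppose that $S$ is unprovable. Apply Lemma~\ref{lem:saturation} with $K$ the set of all formulas. By saturation under (cut), every formula lies in $L\cup R$. By Lemmas~\ref{lem:decided} and~\ref{lem:truth}(a), $(\U,\HH)$ refutes $S$. If the defined predicates are $0$-ary, every set of domain atoms is an $\HH$-point, so $\U$ also refutes $S$ under the stable semantics.
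\end{proof}

\section{Cut-Elimination}\label{sec:cut}

We keep $S$, $K$ and the saturated pair $(L,R)$. A \emph{defined atom} is an atom whose predicate is defined by some $\Phi_i$. The next two lemmas treat the two cases described in the introduction.

\begin{lemma}[Cut simulation]\label{lem:simulation}
If $L$ contains a defined atom, then every formula lies in $L\cup R$.
\end{lemma}

\begin{proof}
Let $P(\bar t)\in L$ be a defined atom, and let $\chi$ be any formula. Consider (def L) with $\Pi=\{P\}$ and $\IH_P=\{\bar z\mid\chi\Rightarrow\chi\}$, where $\bar z$ is fresh. A minor premise would put $\chi\Rightarrow\chi$ in $R$, which Lemma~\ref{lem:truth}(a) excludes. So the pair contains the major premise, that is, $(\chi\Rightarrow\chi)\in L$. By ($\Rightarrow$L), $\chi\in R$ or $\chi\in L$.
\end{proof}

\begin{lemma}\label{lem:unfounded}
Let $S$ be layered, and suppose that $L$ contains no defined atom. Suppose also that
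\begin{enumerate}
\item[\textup{(a)}] every $\Phi_i$ has a stable model in every context, or
\item[\textup{(b)}] $K$ contains the formulas of all elementary cuts.
\end{enumerate}
Then some compatible term structure satisfies $\Phi_1,\dots,\Phi_n$ under the stable semantics.
\end{lemma}

\begin{proof}
Starting from $\U$, we reinterpret the defined predicates of $\Phi_1,\dots,\Phi_n$, in this order. As $S$ is layered, no step affects the earlier definitions. So it suffices to take a compatible $\I$ and one definition $\Phi=\Phi_i$, and to reinterpret $\df(\Phi)$ by a stable model without losing compatibility.

We work in the context given by $\I$ and write $U=\U_\Phi$. Since $L$ contains no defined atom, $\I$ remains compatible when $\df(\Phi)$ is reinterpreted by any $X\subseteq U$. By Lemma~\ref{lem:truth}(b),
\begin{equation}\label{eq:unfounded}
C(X,X)\subseteq U\qquad\text{for all }X\subseteq U.
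\end{equation}
It remains to find a stable model $M\subseteq U$.

\textbf{Case} (a). Let $M$ be any stable model, and put $X=M\cap U$. By monotonicity and \eqref{eq:unfounded},
\[
C(X,M)\ \subseteq\ C(M,M)\cap C(X,X)\ \subseteq\ M\cap U\ =\ X.
\]
Hence $M=\ST(M)\subseteq X\subseteq U$.

\textbf{Case} (b). Let $Q\in\df(\Phi)$ occur negatively in a body of $\Phi$. The formula $\forall\bar y:Q(\bar y)\vee\neg Q(\bar y)$ is not in $R$, by Lemma~\ref{lem:truth}(a), so it is in $L$, by (cut). By ($\forall$L), ($\vee$L) and ($\neg$L), every atom $Q(\bar t)$ lies in $L\cup R$, hence in $R$. So $U$ contains no atom of any such $Q$, and $\ST(X)=\ST(U)$ for all $X\subseteq U$. Put $M=\ST(U)$. By \eqref{eq:unfounded}, $C(U,U)\subseteq U$, so $M\subseteq U$. Hence $\ST(M)=\ST(U)=M$.
\end{proof}

\begin{theorem}[Cut-elimination and cut-restriction]\label{thm:main}
Let $S$ be a layered sequent that is provable, or valid under the Henkin semantics.
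\begin{enumerate}
\item[\textup{(a)}] If each of its definitions has a stable model in every context, then $S$ has a cut-free proof. This applies whenever each definition is stratified or total.
\item[\textup{(b)}] In any case, $S$ has a proof in which every cut is elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:soundness}, $S$ is valid under the Henkin semantics. Let $K$ be empty for (a), and the set of formulas of elementary cuts for (b). Suppose that $S$ has no $K$-proof. Lemma~\ref{lem:saturation} gives a saturated pair $(L,R)$ containing $S$.

If $L$ contains a defined atom, then Lemmas~\ref{lem:simulation} and~\ref{lem:decided} give a compatible Henkin model of the definitions. Otherwise Lemma~\ref{lem:unfounded} gives one, with the class of all relations. By Lemma~\ref{lem:truth}(a), this model makes all of $\Gamma$ true and all of $\Delta$ false. This contradicts the validity of $S$.

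The last sentence of (a) follows from Proposition~\ref{prop:stable}.
\end{proof}

Canonical sequents are layered and positive definitions are stratified, so part (a) alone implies Theorem~\ref{thm:source}.

\begin{example}
Let $\Phi=\{P\leftarrow A,\ P\leftarrow\neg A\}$. This definition is stratified, so by Theorem~\ref{thm:main} the sequent $\Phi\vdash P$ has a cut-free proof. In \cite[Section 8]{VD26}, this sequent is given as one that needs a cut. However, each of the following sequents follows from the previous one, the first being an axiom:
\[
(\Phi,A\vdash A),\qquad(\Phi\vdash A,\neg A),\qquad(\Phi\vdash A,P),\qquad(\Phi\vdash P).
\]
The steps are ($\neg$R), (def R) and (def R). The last one has $P$ as a side formula. This is allowed because the sequents of \cite{VD26} are pairs of sets, and the completeness proof there retains principal formulas in the same way.
\end{example}

\begin{remark}
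Two other examples from \cite{VD26} show that the hypotheses of Theorem~\ref{thm:main} cannot be dropped. The sequent $\{P\leftarrow\neg P\}\vdash$ is provable, but only with a cut, and its definition has no stable model. The sequent $\{P\leftarrow A\},\{P\leftarrow B\},A\vdash B$ is provable, but only with a non-elementary cut, and it is not layered.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived cut-elimination and cut-restriction for \SC{} from a single saturation argument. A defined atom on the left makes every first-order cut available. Without one, the induction rule is not needed, and a stable model supplies the countermodel. Stratification is used only to ensure that a stable model exists.

Two directions remain open:
\begin{itemize}
\item The proof is semantic and gives no bound on the size of cut-free proofs. It also gives no subformula property, since a cut formula can survive inside an induction hypothesis. One may ask how far induction hypotheses can be restricted.
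\item Lemma~\ref{lem:simulation} relies on the free choice of induction hypotheses, which the infinitary calculus of \cite{V26} lacks. Extending Theorem~\ref{thm:main} to that calculus would need a different treatment of defined atoms on the left.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBK09}
C.~Benzm\"uller, C.~E.~Brown and M.~Kohlhase.
Cut-simulation and impredicativity.
\emph{Logical Methods in Computer Science} 5(1:6), 2009.

\bibitem{BS11}
J.~Brotherston and A.~Simpson.
Sequent calculi for induction and infinite descent.
\emph{Journal of Logic and Computation} 21(6), 2011.

\bibitem{DT08}
M.~Denecker and E.~Ternovska.
A logic of nonmonotone inductive definitions.
\emph{ACM Transactions on Computational Logic} 9(2), 2008.

\bibitem{DV07}
M.~Denecker and J.~Vennekens.
Well-founded semantics and the algebraic theory of non-monotone inductive definitions.
In \emph{Proceedings of LPNMR}, 2007.

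\bibitem{GL88}
M.~Gelfond and V.~Lifschitz.
The stable model semantics for logic programming.
In \emph{Proceedings of ICLP/SLP}, 1988.

\bibitem{LRS97}
N.~Leone, P.~Rullo and F.~Scarcello.
Disjunctive stable models: unfounded sets, fixpoint semantics, and computation.
\emph{Information and Computation} 135(2), 1997.

\bibitem{SZ90}
D.~Sacc\`a and C.~Zaniolo.
Stable models and non-determinism in logic programs with negation.
In \emph{Proceedings of PODS}, 1990.

\bibitem{Smu68}
R.~M.~Smullyan.
\emph{First-Order Logic}. Springer, 1968.

\bibitem{V26}
R.~Van den Eede.
An infinitary and a cyclic sequent calculus for non-monotone inductive definitions.
arXiv:2609.26337, 2026.

\bibitem{VD26}
R.~Van den Eede and M.~Denecker.
A sequent calculus for non-monotone inductive definitions.
arXiv:2604.19382, 2026.

\bibitem{VRS91}
A.~Van Gelder, K.~A.~Ross and J.~S.~Schlipf.
The well-founded semantics for general logic programs.
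\emph{Journal of the ACM} 38(3), 1991.

\end{thebibliography}

\appendix

\section{The Correspondence Theorem}

Let $\mathrm{FO}(\Phi)$ consist of the formulas in Lemma~\ref{lem:principles}(a) and the implications expressing Lemma~\ref{lem:principles}(b), for all choices of $P$, $\Pi$ and induction hypotheses. Let $\mathrm{SC}_{\mathrm{FO}}$ be the calculus without (def L) and (def R).

\begin{theorem}[Correspondence, {\cite[Section 4]{VD26}}]
A regular sequent $\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta$ is provable in \SC{} iff $\mathrm{FO}(\Phi_1),\dots,\mathrm{FO}(\Phi_n),\Gamma\vdash\Delta$ is provable in $\mathrm{SC}_{\mathrm{FO}}$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:soundness} and~\ref{thm:completeness}, the first sequent is provable iff it is valid under the Henkin semantics. By the completeness and compactness of first-order logic, the second is provable iff it is valid. By Lemma~\ref{lem:principles}, every Henkin model of $\Phi$ satisfies $\mathrm{FO}(\Phi)$. So it suffices to show that $\I\models\mathrm{FO}(\Phi)$ implies that $(\I,\HH)$ satisfies $\Phi$, where $\HH$ is the class of definable relations.

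Let $M=\I_\Phi$. The formulas of Lemma~\ref{lem:principles}(a) give $C(M,M)\subseteq M$. Let $X$ be an $\HH$-point with $C(X,M)\subseteq X$. The formulas defining $X$ may mention domain elements, which we remove by a familiar device. Letting these elements vary gives a family of sets $X_{\bar b}$ that includes $X$. The condition $C(X_{\bar b},M)\subseteq X_{\bar b}$ is first-order in $\bar b$. Hence the intersection $Z$ of the $X_{\bar b}$ that meet it is defined by formulas that mention no domain elements. By monotonicity, $C(Z,M)\subseteq Z$. With these formulas as induction hypotheses, $\mathrm{FO}(\Phi)$ gives $M\subseteq Z\subseteq X$.
\end{proof}

\end{document}
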